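\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\CM}{\mathcal{E}}
\newcommand{\Gauss}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cpr}{\mathcal{C}_{\mathrm{pr}}}
\newcommand{\Cpos}{\mathcal{C}_{\mathrm{pos}}}
\newcommand{\Cobs}{\mathcal{C}_{\mathrm{obs}}}
\newcommand{\Cy}{\mathcal{C}_{\mathrm{y}}}
\newcommand{\Copt}{\mathcal{C}^{\mathrm{opt}}_r}
\newcommand{\Popt}{P^{\mathrm{opt}}_r}
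\newcommand{\Aopt}[1]{A^{\mathrm{opt},(#1)}_r}
\newcommand{\Mr}[1]{\mathscr{M}^{(#1)}_r}
\newcommand{\mpos}{m_{\mathrm{pos}}}
\newcommand{\mupos}{\mu_{\mathrm{pos}}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A short proof of the optimality of low-rank posterior mean
approximations in linear Gaussian inverse problems on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carere and Lie on optimal low-rank
approximation of the posterior mean in linear Gaussian inverse problems with a
separable Hilbert parameter space and finite-dimensional data. The proof covers
both of their approximation classes, the conditions for equivalence to the exact
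posterior, the minimal losses, and the necessary and sufficient condition for
uniqueness. After one matrix is diagonalised, both problems ask for the best
approximation of an explicit random vector with orthogonal components from a
subspace of given dimension. Bessel's inequality settles this question. No
pseudoinverse, Feldman--Hajek operator or theorem on rank-constrained operator
approximation is needed. We then recover the optimal joint approximation of mean
and covariance and the optimal projector. We also show that the same means are
exactly optimal for the data-averaged Hellinger distance and Amari
$\alpha$-divergences, for which Carere and Lie give upper bounds.
\end{abstract}

\vskip2ex
\noindent\textbf{Keywords}: Linear Bayesian inverse problems, Gaussian measure,
Cameron--Martin space, low-rank approximation, principal components
\vskip1ex
\noindent\textbf{MSC codes}: Primary: 62F15, 60G15; Secondary: 47A58, 62H25

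\section{Introduction}
\label{sec:introduction}

In a linear inverse problem, an unknown element of a Hilbert space $\Hs$ is to be
recovered from finitely many noisy linear measurements. The Bayesian approach
models the unknown by a random variable $X$ and the data by
\begin{equation}
\label{eqn:model}
Y=GX+\zeta,\qquad X\sim\Gauss(0,\Cpr),\qquad \zeta\sim\Gauss(0,\Cobs).
\end{equation}
The posterior is then Gaussian. Its covariance is the same for all data, and its
mean is a linear function of the data. If this function has to be evaluated many
times, then it is useful to replace it by a cheaper one, built from an operator of
small rank $r$.

Low-rank updates of the prior covariance were used for this kind of problem in
\cite{Flath2011}. For $\dim\Hs<\infty$, Spantini et al.\ \cite{Spantini2015} found
the optimal mean approximations in two classes: maps of rank $r$, and maps
obtained by inserting a rank-$r$ update of the prior covariance into the formula
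for the mean. Related Bayes risk problems are solved in \cite{Chung2017}. Carere
and Lie \cite[Theorems 5.10 and 5.11]{CL} extended the result of
\cite{Spantini2015} to separable Hilbert spaces and determined exactly when the
solutions are unique. They also described the approximations whose posteriors are
equivalent to the exact one \cite[Proposition 5.5(i)]{CL}. The later works
\cite{Koenig2025,Lie2026} treat singular prior covariances in finite dimensions,
and draw on \cite{Spantini2015,CL} for the optimality statements.

In this work we give a simpler proof of these results of \cite{CL}, in their full
generality.

\subsection{Challenges of posterior mean approximation}

The first difficulty is that the error is measured in the Cameron--Martin norm of
the posterior, which in infinite dimensions is finite only on a proper subspace.
In \cite{CL} this is handled by importing from \cite{CLcov} a spectral analysis of
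the Feldman--Hajek operator. Non-self-adjoint square roots of the posterior and
data covariances are then constructed, their ranges and inverses are studied, and
the problem is rewritten as one about Hilbert--Schmidt norms.

The second difficulty is that the low-rank unknown appears inside a product of
operators. In \cite{Spantini2015} this is handled by the generalised
Eckart--Young theorem of \cite{Sondermann1986,Friedland2007}, and in \cite{CL} by
its infinite-dimensional version \cite{CLrank}. The solution comes out in terms of
Moore--Penrose inverses, and has to be evaluated separately for each class.

\subsection{Contributions}

The main contribution is a proof of Theorem~\ref{thm:main} that avoids all of
these constructions. It rests on two observations.

First, diagonalising one matrix on the data space gives eigenvalues $d_j$,
independent standard normal variables $\xi_j$, and vectors $e_j$ that are
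orthonormal in the Cameron--Martin space of the posterior, such that
\begin{equation}
\label{eqn:idea}
\Cpos G^*\Cobs^{-1}Y=\sum_j d_j^{1/2}\xi_je_j,\qquad
(\Cpr-\Cpos)G^*\Cobs^{-1}Y=\sum_j d_j^{3/2}\xi_je_j.
\end{equation}
These are the two random vectors that the two classes have to approximate.

Second, the product structure of the unknown can be ignored. For a lower bound it
is enough to know that the approximating vector stays in a fixed subspace of
dimension at most $r$. Among all such vectors, the first $r$ terms of the sum are
best, and this truncation belongs to the given class. One argument thus serves for
both classes, for every rank of $G$, and for uniqueness. Beyond elementary Hilbert
space theory and the formulas for the posterior, it uses only the Cameron--Martin
theorem. No result of \cite{CL,CLcov,CLrank,Spantini2015} is used.

As a second contribution, we obtain from the same coordinates the joint
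approximation and the optimal projector of \cite[Propositions 6.1 and 7.1]{CL},
without appeal to the covariance theorem of \cite{CLcov}. We also strengthen the
bounds of \cite[Corollary 5.12]{CL} to an optimality statement.

The individual tools are classical. The idea of reading a reduced-rank estimator
as a principal component truncation of the unconstrained estimator comes from
reduced-rank regression and filtering \cite{Rao1964,Izenman1975,Hua2001}.
Lemma~\ref{lem:truncation} is a form of the Eckart--Young theorem
\cite{Eckart1936}, which we prove by the usual argument for Fan's maximum
principle \cite{Fan1949}. Lemma~\ref{lem:weyl} is Weyl's inequality
\cite{Weyl1912}. The eigenvalue problem on the data space occurs in
\cite{Spantini2015,Giraldi2018}, and the passage from its eigenvectors to the
parameter space is developed in finite dimensions in \cite{Li2026,Lie2026}. What
we add is the reduction of both Hilbert space problems to \eqref{eqn:idea}.

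\subsection{Outline}

Section~\ref{sec:formulation} defines the approximation classes.
Section~\ref{sec:equivalence} introduces the divergences and the coordinates, and
Section~\ref{sec:mean} states the main theorem. Joint approximation and the
optimal projector are treated in Sections~\ref{sec:joint} and \ref{sec:projector},
and Section~\ref{sec:conclusion} concludes. Auxiliary results are in
Appendix~\ref{sec:auxiliary} and proofs in Appendix~\ref{sec:proofs}. The complete
proof of the main theorem consists of Lemma~\ref{lem:truncation} and the proofs of
Proposition~\ref{prop:coordinates} and Theorem~\ref{thm:main}.

\subsection{Notation}

Hilbert spaces are real and separable. We write $\B(\Hs,\mathcal K)$ for the
bounded operators from $\Hs$ to $\mathcal K$, and $\B_{00,r}(\Hs,\mathcal K)$ for
those of rank at most $r$, omitting $\mathcal K$ if it equals $\Hs$. The operator
$u\otimes v$ is $z\mapsto\ip{v}{z}u$. Inner products without a subscript,
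including this one, are those of $\Hs$ or $\R^n$. We write $\mathcal C>0$ if
$\ip{\mathcal Cu}{u}>0$ for all $u\neq0$. For measures, $\mu\sim\nu$ means mutual
absolute continuity.

\section{Low-rank posterior mean approximations}
\label{sec:formulation}

We work in the setting of \cite{CL}.

\begin{assumption}
In \eqref{eqn:model}, $G\in\B(\Hs,\R^n)$, the prior covariance $\Cpr$ is
injective, the matrix $\Cobs$ is positive definite, and $X$ and $\zeta$ are
independent.
\end{assumption}

Thus $Y\sim\Gauss(0,\Cy)$ with $\Cy:=\Cobs+G\Cpr G^*>0$. By
\cite[Example 6.23]{Stuart2010}, the posterior given $Y=y$ is
$\mupos(y)=\Gauss(\mpos(y),\Cpos)$, where
\begin{equation}
\label{eqn:posterior}
\mpos(y)=\Cpos G^*\Cobs^{-1}y,\qquad \Cpos=\Cpr-\Cpr G^*\Cy^{-1}G\Cpr.
\end{equation}
Call a linear map $A:\R^n\to\Hs$ \emph{admissible} if
$\Gauss(AY,\Cpos)\sim\mupos(Y)$ almost surely. For $0\le r\le n$, the
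structure-preserving and the structure-ignoring classes are, respectively,
\begin{align*}
\Mr1&:=\{A=(\Cpr-B)G^*\Cobs^{-1}:\ B\in\B_{00,r}(\Hs),\ A\text{ admissible}\},\\
\Mr2&:=\{A\in\B_{00,r}(\R^n,\Hs):\ A\text{ admissible}\}.
\end{align*}
The update $B$ need not be self-adjoint.

\section{Equivalent Gaussian measures and Bayesian inference}
\label{sec:equivalence}

For probability measures $\nu_1\sim\nu_2$ and $\alpha\in(0,1)$, put
$I_\alpha:=\int(d\nu_2/d\nu_1)^\alpha\,d\nu_1$. The Kullback--Leibler (KL),
R\'enyi and Amari divergences and the Hellinger distance are
\[
\KL(\nu_2\Vert\nu_1):=\int\log\frac{d\nu_2}{d\nu_1}\,d\nu_2,\quad
D_{\mathrm{Ren},\alpha}:=\frac{-\log I_\alpha}{\alpha(1-\alpha)},\quad
D_{\mathrm{Am},\alpha}:=\frac{1-I_\alpha}{\alpha(1-\alpha)},\quad
D_{\mathrm{Hel}}:=\sqrt{2-2I_{1/2}}.
\]
The Cameron--Martin space of the posterior is $\CM:=\ran\Cpos^{1/2}$, with inner
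product $\ip{\Cpos^{1/2}u}{\Cpos^{1/2}v}_\CM:=\ip uv$. This is well defined
because $\Cpos$ is injective, as we check in Proposition~\ref{prop:coordinates}.
Its norm is the one denoted by $\norm{\cdot}_{\Cpos^{-1}}$ in \cite{CL}. We
compute in $\CM$ only by means of the identity
\begin{equation}
\label{eqn:reproducing}
\ip{\Cpos u}{h}_\CM=\ip uh,\qquad u\in\Hs,\ h\in\CM.
\end{equation}

\begin{theorem}[Cameron--Martin, see {\cite[Section 2.4]{Bogachev1998}}]
\label{thm:cm}
Let $m,h\in\Hs$. The measures $\nu_1=\Gauss(m,\Cpos)$ and
$\nu_2=\Gauss(m+h,\Cpos)$ are equivalent if and only if $h\in\CM$. In that case
$\log(d\nu_2/d\nu_1)$ has law $\Gauss(-s,2s)$ under $\nu_1$, where
$s=\frac12\norm h_\CM^2$.
\end{theorem}

Hence $I_\alpha=e^{-\alpha(1-\alpha)s}$ for such a pair, and for either order of
the arguments,
\begin{equation}
\label{eqn:divergences}
\KL=D_{\mathrm{Ren},\alpha}=s,\qquad
D_{\mathrm{Am},\alpha}=\frac{1-e^{-\alpha(1-\alpha)s}}{\alpha(1-\alpha)},\qquad
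D_{\mathrm{Hel}}=\sqrt{2-2e^{-s/4}}.
\end{equation}

We now choose coordinates. Let $\varphi_1,\dots,\varphi_n$ be any orthonormal
basis of $\R^n$ such that
\begin{equation}
\label{eqn:matrix}
\Cobs^{-1/2}G\Cpr G^*\Cobs^{-1/2}\varphi_j=d_j\varphi_j,\qquad
d_1\ge\dots\ge d_n\ge0.
\end{equation}
Let $k$ be the number of positive eigenvalues, and set $d_0:=\infty$ and $d_j:=0$
for $j>n$. Define
\[
g_j:=G^*\Cobs^{-1/2}\varphi_j,\qquad
\xi_j(y):=\frac{\ip{\varphi_j}{\Cobs^{-1/2}y}}{\sqrt{1+d_j}},\qquad
e_j:=\frac{\Cpr g_j}{\sqrt{d_j(1+d_j)}},
\]
the first two for $j\le n$ and the last for $j\le k$. Unless an upper limit is
displayed, sums of vectors or operators over $j$ include only the indices
$1\le j\le k$. The next result describes the Bayesian update in these
coordinates. Its proof is in Appendix~\ref{subsec:proofs_equivalence}.

\begin{proposition}
\label{prop:coordinates}
\leavevmode
\begin{enumerate}
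\item The variables $\xi_1(Y),\dots,\xi_n(Y)$ are independent and standard normal.
\item $\Cpr-\Cpos=\sum_jd_j\,e_j\otimes e_j$.
\item $\Cpos$ is injective, $\ran\Cpos=\ran\Cpr$ and $\CM=\ran\Cpr^{1/2}$. The
vectors $e_1,\dots,e_k$ lie in $\ran\Cpos$ and are orthonormal in $\CM$.
\item $\mpos(y)=\sum_j\sqrt{d_j}\,\xi_j(y)e_j$ and
$\ip{e_j}{G^*\Cobs^{-1}y}=\sqrt{d_j}\,\xi_j(y)$ for all $y\in\R^n$ and $j\le k$.
\end{enumerate}
\end{proposition}

\section{Optimal approximation of the mean}
\label{sec:mean}

By \eqref{eqn:divergences}, the data averages of the forward KL, reverse KL and
R\'enyi divergences between $\Gauss(AY,\Cpos)$ and $\mupos(Y)$ all equal the
following loss.

\begin{problem}
\label{prob:mean}
Given $0\le r\le n$ and $i\in\{1,2\}$, minimise
$\mathcal L(A):=\frac12\Ex\norm{AY-\mpos(Y)}_\CM^2$ over $A\in\Mr i$.
\end{problem}

The candidates are obtained by truncating the sums in
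Proposition~\ref{prop:coordinates}:
\[
\Copt:=\Cpr-\sum_{j\le r}d_j\,e_j\otimes e_j,\qquad
\Aopt1:=\Copt G^*\Cobs^{-1},\qquad
\Aopt2y:=\sum_{j\le r}\sqrt{d_j}\,\xi_j(y)e_j.
\]
Let $\gamma(1):=3$ and $\gamma(2):=1$. The main theorem combines
\cite[Proposition 5.5(i), Theorems 5.10 and 5.11]{CL}. The proofs for this section
are in Appendix~\ref{subsec:proofs_mean}.

\begin{theorem}
\label{thm:main}
Let $0\le r\le n$ and $i\in\{1,2\}$.
\begin{enumerate}
\item The approximation classes are given by
\begin{align*}
\Mr1&=\{(\Cpr-B)G^*\Cobs^{-1}:\ B\in\B_{00,r}(\Hs),\
B((\ker G)^\perp)\subset\ran\Cpr^{1/2}\},\\
\Mr2&=\{A\in\B_{00,r}(\R^n,\Hs):\ \ran A\subset\ran\Cpr^{1/2}\}.
\end{align*}
For $A$ in either class, $\Gauss(Ay,\Cpos)\sim\mupos(y)$ for every $y\in\R^n$.
\item The operator $\Aopt i$ solves Problem~\ref{prob:mean}, its range lies in
$\ran\Cpos=\ran\Cpr$, and
\[
\mathcal L(\Aopt i)=\frac12\sum_{j>r}d_j^{\gamma(i)}.
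\]
\item The solution is unique if and only if
\begin{equation}
\label{eqn:gap}
d_{r+1}=0\quad\text{or}\quad d_r>d_{r+1}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the notation of \cite{CL}]
Put $\lambda_j:=-d_j/(1+d_j)$, so that $d_j=-\lambda_j/(1+\lambda_j)$, and put
$w_j:=d_j^{-1/2}\Cpr^{1/2}g_j$ for $j\le k$. By \eqref{eqn:matrix},
\[
\Cpr^{1/2}G^*\Cobs^{-1/2}=\sum_j\sqrt{d_j}\,w_j\otimes\varphi_j
\]
is a singular value decomposition, and every such decomposition arises from some
choice of $(\varphi_j)_j$. These are therefore the $\lambda_j$, $w_j$ and
$\varphi_j$ of \cite{CL}. Substituting $e_j=(1+d_j)^{-1/2}\Cpr^{1/2}w_j$ gives the
formulas stated there:
\begin{align*}
\Copt&=\Cpr-\sum_{j\le r}(-\lambda_j)(\Cpr^{1/2}w_j)\otimes(\Cpr^{1/2}w_j),\\
\Aopt2&=\Cpr^{1/2}\Bigl(\sum_{j\le r}\sqrt{-\lambda_j(1+\lambda_j)}\,
w_j\otimes\varphi_j\Bigr)\Cobs^{-1/2}.
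\end{align*}
Condition \eqref{eqn:gap} reads $\lambda_{r+1}=0$ or $\lambda_r<\lambda_{r+1}$,
with $\lambda_0:=-1$.
\end{remark}

The Amari divergences and the Hellinger distance in \eqref{eqn:divergences} are
bounded, strictly increasing, concave functions of $s$. The following result
applies to them.

\begin{corollary}
\label{cor:monotone}
Let $\psi:[0,\infty)\to\R$ be bounded and strictly increasing. The minimisers of
$A\mapsto\Ex\,\psi(\frac12\norm{AY-\mpos(Y)}_\CM^2)$ over $\Mr i$ are exactly the
solutions of Problem~\ref{prob:mean}, and the minimum is
\[
\Ex\,\psi\Bigl(\frac12\sum_{r<j\le k}d_j^{\gamma(i)}\xi_j(Y)^2\Bigr).
\]
If $\psi$ is concave, then this is at most
$\psi(\frac12\sum_{j>r}d_j^{\gamma(i)})$.
\end{corollary}

The last bound is that of \cite[Corollary 5.12]{CL}. For the Amari divergence, the
exact minimum is
\[
\frac1{\alpha(1-\alpha)}\Bigl(1-\prod_{j>r}
\bigl(1+\alpha(1-\alpha)d_j^{\gamma(i)}\bigr)^{-1/2}\Bigr),
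\]
because $\Ex\exp(-c\eta^2/2)=(1+c)^{-1/2}$ for $c\ge0$ and standard normal $\eta$.

\section{Optimal joint approximation of the mean and covariance}
\label{sec:joint}

We now also let the covariance vary, over the class
\[
\mathscr C_r:=\{\Cpr-KK^*>0:\ K\in\B(\R^r,\Hs),\ \ran K\subset\ran\Cpr\}.
\]
Let $f(x):=\frac12(x-\log(1+x))$ for $x>-1$. The following is
\cite[Proposition 6.1]{CL}, and is proved in Appendix~\ref{subsec:proofs_joint}.

\begin{proposition}
\label{prop:joint}
Let $0\le r\le n$ and $i\in\{1,2\}$. For $A\in\Mr i$ and
$\mathcal C\in\mathscr C_r$, we have $\Gauss(Ay,\mathcal C)\sim\mupos(y)$ for every
$y$, and
\[
\Ex\,\KL\bigl(\Gauss(AY,\mathcal C)\Vert\mupos(Y)\bigr)
\ge\sum_{j>r}\Bigl(f(d_j)+\frac12d_j^{\gamma(i)}\Bigr).
\]
Equality holds for the pair $(\Aopt i,\Copt)\in\Mr i\times\mathscr C_r$, which is
the only minimiser if and only if \eqref{eqn:gap} holds.
\end{proposition}

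\section{Characterisation through optimal projection}
\label{sec:projector}

Define
\[
\Popt:=\sum_{j\le r}d_j^{-1}(\Cpr g_j)\otimes g_j
=\sum_{j\le r}(\Cpr^{1/2}w_j)\otimes(\Cpr^{-1/2}w_j).
\]
For $r>k$, the projector in \cite{CL} has further terms with
$G\Cpr^{1/2}w_j=0$, which do not change $G\Popt$. The next result is
\cite[Proposition 7.1]{CL}, and is proved in
Appendix~\ref{subsec:proofs_projector}.

\begin{proposition}
\label{prop:projector}
The operator $\Popt$ is a projector of rank at most $r$. If $G$ is replaced by
$G\Popt$ in \eqref{eqn:model}, then the posterior for the data $y$ is
$\Gauss(\Aopt2y,\Copt)$.
\end{proposition}

\section{Conclusion}
\label{sec:conclusion}

Both optimal low-rank posterior means are principal component truncations in the
Cameron--Martin space of the posterior. The structure-ignoring one truncates the
posterior mean, whose component variances are $d_j$. The structure-preserving one
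truncates the error made by using $\Cpr$ in place of $\Cpos$, whose component
variances are $d_j^3$. The two expansions have the same directions in the same
order. This explains why the two problems share their optimal subspace and their
uniqueness condition.

\appendix

\section{Auxiliary results}
\label{sec:auxiliary}

Only the first lemma is needed for Theorem~\ref{thm:main}. In the first two
lemmas, $a_1\ge\dots\ge a_k>0$, with $a_0:=\infty$ and $a_j:=0$ for $j>k$.

\begin{lemma}
\label{lem:truncation}
Let $e_1,\dots,e_k$ be orthonormal in a Hilbert space, and let
$\eta_1,\dots,\eta_k$ be independent standard normal variables. Put
$V:=\sum_j\sqrt{a_j}\,\eta_je_j$ and $V_r:=\sum_{j\le r}\sqrt{a_j}\,\eta_je_j$. If
a random vector $W$ takes values in a fixed subspace $U$ with $\dim U\le r$, then
\[
\Ex\norm{V-W}^2\ge\sum_{j>r}a_j=\Ex\norm{V-V_r}^2.
\]
If $a_{r+1}=0$ or $a_r>a_{r+1}$, then equality implies $W=V_r$ almost surely.
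\end{lemma}

\begin{proof}
If $r\ge k$, then $V_r=V$ and the claims are immediate. Let $r<k$, let $P$ be the
orthogonal projector onto $U$, and put $p_j:=\norm{Pe_j}^2\le1$. Bessel's
inequality, applied to each vector of an orthonormal basis of $U$, gives
$\sum_jp_j\le r$. By Pythagoras' theorem,
\[
\Ex\norm{V-W}^2=\Ex\norm{PV-W}^2+\sum_ja_j-\sum_ja_jp_j,
\]
and
\[
\sum_ja_jp_j=a_{r+1}\sum_jp_j+\sum_j(a_j-a_{r+1})p_j
\le ra_{r+1}+\sum_{j\le r}(a_j-a_{r+1})p_j\le\sum_{j\le r}a_j.
\]
This proves the inequality. Equality forces $W=PV$ almost surely and, if
$a_r>a_{r+1}$, also $p_1=\dots=p_r=1$. Then $U=\spn(e_1,\dots,e_r)$, so $PV=V_r$.
\end{proof}

\begin{lemma}
\label{lem:weyl}
Let $q$ be a quadratic form with eigenvalues $\theta_1\ge\theta_2\ge\dots$ on a
finite-dimensional inner product space, in which $e_1,\dots,e_k$ are orthonormal.
If $q(x)=\sum_ja_j\ip{e_j}{x}^2$ on a subspace $U$ of codimension at most $r$,
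then $\theta_j\ge a_{j+r}$ for $1\le j\le k-r$.
\end{lemma}

\begin{proof}
The space $U\cap\spn(e_1,\dots,e_{j+r})$ has dimension at least $j$. It therefore
contains a unit vector $x$ orthogonal to the first $j-1$ eigenvectors of $q$, and
$\theta_j\ge q(x)\ge a_{j+r}$.
\end{proof}

The last lemma is the finite-rank case of the standard equivalence criterion and
KL formula for Gaussian measures, see \cite[Corollary 6.4.11]{Bogachev1998} and
\cite[Theorems 14 and 15]{Minh2021}. It is used only for
Proposition~\ref{prop:joint}.

\begin{lemma}
\label{lem:kl}
Let $m\in\Hs$ and $h\in\CM$, let $u_1,\dots,u_p$ be orthonormal in $\CM$, and let
$\theta_1,\dots,\theta_p>-1$. Then
$\nu:=\Gauss(m+h,\Cpos+\sum_{j=1}^p\theta_ju_j\otimes u_j)$ is equivalent to
$\Gauss(m,\Cpos)$, and
\[
\KL(\nu\Vert\Gauss(m,\Cpos))=\frac12\norm h_\CM^2+\sum_{j=1}^pf(\theta_j).
\]
\end{lemma}

\section{Proofs of results}
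\label{sec:proofs}

\subsection{Proofs of Section \ref{sec:equivalence}}
\label{subsec:proofs_equivalence}

\begin{proof}[Proof of Proposition~\ref{prop:coordinates}]
By \eqref{eqn:matrix},
\begin{equation}
\label{eqn:orthogonal}
\ip{\Cpr g_j}{g_l}=d_j\delta_{jl},\qquad j,l\le n.
\end{equation}
Since $\Cpr^{1/2}$ is injective, $g_j=0$ for $j>k$.

(i), (ii) The covariance of $\Cobs^{-1/2}Y$ is
$\Cobs^{-1/2}\Cy\Cobs^{-1/2}=\sum_{j=1}^n(1+d_j)\varphi_j\otimes\varphi_j$, which
gives (i). Inverting this matrix gives
$G^*\Cy^{-1}G=\sum_j(1+d_j)^{-1}g_j\otimes g_j$, and (ii) follows from
\eqref{eqn:posterior}.

(iii) Put $t_j:=\sqrt{d_j/(1+d_j)}$, so that $\Cpr g_j=(1+d_j)t_je_j$. By
\eqref{eqn:orthogonal} and (ii), for $j,l\le k$,
\begin{equation}
\label{eqn:dual}
\ip{e_j}{g_l}=t_j\delta_{jl},\qquad
\Cpos g_j=(1+d_j)t_je_j-d_jt_je_j=t_je_j.
\end{equation}
Thus each $e_j$ lies in both $\ran\Cpr$ and $\ran\Cpos$, and these ranges agree by
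(ii). Both operators are self-adjoint, so their kernels agree too, and $\Cpos$ is
injective. By \eqref{eqn:reproducing} and \eqref{eqn:dual},
$\ip{e_j}{e_l}_\CM=t_j^{-1}\ip{g_j}{e_l}=\delta_{jl}$. Bessel's inequality for
$\Cpos u\in\CM$ now reads $\sum_j\ip{e_j}{u}^2\le\ip{\Cpos u}{u}$, so (ii) gives
$\Cpos\le\Cpr\le(1+d_1)\Cpos$. By the Riesz representation theorem, $h$ lies in
the range of the square root of a covariance $\mathcal C$ if and only if
$\ip hu^2\le c\ip{\mathcal Cu}{u}$ for some $c$ and all $u$. Hence
$\ran\Cpr^{1/2}=\CM$.

(iv) Expanding $\Cobs^{-1/2}y$ in the basis $(\varphi_j)_j$ gives
$G^*\Cobs^{-1}y=\sum_j\sqrt{1+d_j}\,\xi_j(y)g_j$. Apply $\Cpos$, or take the inner
product with $e_j$, and use \eqref{eqn:dual}.
\end{proof}

\subsection{Proofs of Section \ref{sec:mean}}
\label{subsec:proofs_mean}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use twice that a proper linear subspace of $\R^n$ contains $Y$ with probability
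zero.

(i) Since $\mpos(y)\in\CM$, Theorem~\ref{thm:cm} shows that
$\Gauss(Ay,\Cpos)\sim\mupos(y)$ if and only if $y$ lies in the subspace
$A^{-1}(\CM)$. So $A$ is admissible if and only if
$\ran A\subset\CM=\ran\Cpr^{1/2}$, and equivalence then holds for every $y$. For
$A=(\Cpr-B)G^*\Cobs^{-1}$ this condition means $B(\ran G^*)\subset\CM$, because
$\ran\Cpr\subset\CM$. Finally $\ran G^*=(\ker G)^\perp$, since $\ran G^*$ is
finite-dimensional.

(ii) Let $A\in\Mr i$, with $A=(\Cpr-B)G^*\Cobs^{-1}$ and $B$ as in (i) if $i=1$.
Put
\begin{equation}
\label{eqn:VW}
(V,W):=\begin{cases}
\bigl((\Cpr-\Cpos)G^*\Cobs^{-1}Y,\ BG^*\Cobs^{-1}Y\bigr),&i=1,\\[2pt]
\bigl(\mpos(Y),\ AY\bigr),&i=2.
\end{cases}
\end{equation}
In both cases $AY-\mpos(Y)=\pm(V-W)$, and by (i), $W$ takes values in a fixed
subspace of $\CM$ of dimension at most $r$.
Proposition~\ref{prop:coordinates}(ii) and (iv) give
\[
V=\sum_jd_j^{\gamma(i)/2}\xi_j(Y)e_j.
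\]
They also show that the choice $A=\Aopt i$, with
$B=\sum_{j\le r}d_je_j\otimes e_j$ if $i=1$, makes $W$ equal to the truncated sum
$V_r$. That is,
\begin{equation}
\label{eqn:error}
\Aopt iy-\mpos(y)=\pm\sum_{j>r}d_j^{\gamma(i)/2}\xi_j(y)e_j.
\end{equation}
In particular $\ran\Aopt i\subset\ran\Cpos\subset\CM$, so $\Aopt i\in\Mr i$.
Lemma~\ref{lem:truncation} in $\CM$, with $a_j=d_j^{\gamma(i)}$, now gives
\[
\mathcal L(A)\ge\frac12\sum_{j>r}d_j^{\gamma(i)}=\mathcal L(\Aopt i).
\]

(iii) If \eqref{eqn:gap} holds and $A$ is a solution, then
Lemma~\ref{lem:truncation} gives $W=V_r$ almost surely. Hence
$Y\in\ker(A-\Aopt i)$ almost surely, and $A=\Aopt i$. If \eqref{eqn:gap} fails,
then $d_r=d_{r+1}>0$, and we may interchange $\varphi_r$ and $\varphi_{r+1}$. By
(ii) this yields another solution. It differs from $\Aopt i$, because its error
\eqref{eqn:error} involves $e_r$ in place of $e_{r+1}$.
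\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monotone}]
Let $A\in\Mr i$ and write $\gamma=\gamma(i)$. The map
$y\mapsto\xi=(\xi_j(y))_{j=1}^n$ is a linear bijection of $\R^n$, so we may regard
$V$ and $W$ in \eqref{eqn:VW} as linear functions of $\xi$. The nonnegative
quadratic form $q(\xi):=\norm{V-W}_\CM^2$ equals $\sum_jd_j^\gamma\xi_j^2$ on
$\ker W$, which has codimension at most $r$. By Lemma~\ref{lem:weyl}, its
eigenvalues satisfy $\theta_j\ge d_{j+r}^\gamma$ for all $j\le n$. Let
$\eta_1,\dots,\eta_n$ be independent and standard normal. By rotation invariance,
\[
\Ex\,\psi\Bigl(\frac12\norm{AY-\mpos(Y)}_\CM^2\Bigr)
=\Ex\,\psi\Bigl(\frac12\sum_{j=1}^n\theta_j\eta_j^2\Bigr)
\ge\Ex\,\psi\Bigl(\frac12\sum_{j=1}^nd_{j+r}^\gamma\eta_j^2\Bigr).
\]
By \eqref{eqn:error}, the right-hand side is the value at $\Aopt i$. Equality
holds if and only if $\theta_j=d_{j+r}^\gamma$ for all $j$, that is, if and only if
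$\mathcal L(A)=\frac12\sum_{j=1}^n\theta_j$ equals $\frac12\sum_{j>r}d_j^\gamma$.
The bound for concave $\psi$ is Jensen's inequality.
\end{proof}

\subsection{Proofs of Section \ref{sec:joint}}
\label{subsec:proofs_joint}

\begin{proof}[Proof of Proposition~\ref{prop:joint}]
Write $\mathcal C=\Cpr-\sum_{l=1}^rv_l\otimes v_l$ with
$v_l\in\ran\Cpr=\ran\Cpos$. Let $F\subset\CM$ be the span of the $e_j$ and the
$v_l$, and define self-adjoint operators on $\CM$ by
\[
Sx:=\sum_jd_j\ip{e_j}{x}_\CM\,e_j,\qquad
Tx:=\sum_{l=1}^r\ip{v_l}{x}_\CM\,v_l.
\]
Both map into $F$ and vanish on its orthogonal complement in $\CM$. Let
$u_1,\dots,u_p$ be an $\CM$-orthonormal basis of $F$ consisting of eigenvectors of
$S-T$, with eigenvalues $\theta_1\ge\dots\ge\theta_p$. By
Proposition~\ref{prop:coordinates}(ii) and \eqref{eqn:reproducing},
\[
\mathcal C-\Cpos=(S-T)\Cpos=\sum_{j=1}^p\theta_j\,u_j\otimes u_j.
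\]
Writing $u_j=\Cpos z_j$, we find $1+\theta_j=\ip{\mathcal Cz_j}{z_j}>0$. So
Lemma~\ref{lem:kl} applies. It gives the asserted equivalence, and shows that the
averaged divergence is $\mathcal L(A)+\sum_{j=1}^pf(\theta_j)$. The first term is
minimised in Theorem~\ref{thm:main}.

For the second term, apply Lemma~\ref{lem:weyl} on $F$ to
$q(x)=\ip{(S-T)x}{x}_\CM$ and $U=F\cap\ker T$. It gives $\theta_j\ge d_{j+r}$ for
$j\le k-r$. Since $f$ is positive away from $0$ and strictly increasing on
$[0,\infty)$,
\[
\sum_{j=1}^pf(\theta_j)\ge\sum_{j>r}f(d_j),
\]
with equality if and only if the nonzero $\theta_j$ are $d_{r+1},\dots,d_k$. This
is the case for $\Copt=\Cpos+\sum_{j>r}d_je_j\otimes e_j$, which lies in
$\mathscr C_r$.

Suppose that equality and \eqref{eqn:gap} hold, and let $\eta$ be a standard
Gaussian vector in $F$ with respect to $\ip{\cdot}{\cdot}_\CM$. Then
$\Ex\norm{S\eta-T\eta}_\CM^2=\sum_{j=1}^p\theta_j^2=\sum_{j>r}d_j^2$.
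Lemma~\ref{lem:truncation} with $a_j=d_j^2$, $V=S\eta$ and $W=T\eta$ gives
$Tx=\sum_{j\le r}d_j\ip{e_j}{x}_\CM\,e_j$ for almost every $x\in F$, and hence for
all $x\in\CM$. Thus $\mathcal C=\Cpr-T\Cpos=\Copt$. The uniqueness statement now
follows from Theorem~\ref{thm:main}(iii).
\end{proof}

\subsection{Proofs of Section \ref{sec:projector}}
\label{subsec:proofs_projector}

\begin{proof}[Proof of Proposition~\ref{prop:projector}]
By \eqref{eqn:orthogonal}, $\Popt$ is a projector, and $(\Popt)^*g_j$ equals $g_j$
for $j\le r$ and $0$ for $j>r$. Replacing $G$ by $G\Popt$ replaces $g_j$ by
$(\Popt)^*g_j$. In the basis $(\varphi_j)_j$, the matrix in \eqref{eqn:matrix} has
entries $\ip{\Cpr g_j}{g_l}$, so it remains diagonal. The quantities $d_j$,
$\xi_j$ and $e_j$ are unchanged for $j\le r$, and $d_j$ becomes zero for $j>r$.
Proposition~\ref{prop:coordinates}(ii) and (iv), applied to the projected model,
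give the covariance $\Copt$ and the mean $\Aopt2y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bogachev1998}
V.~I. Bogachev.
\emph{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem{CLrank}
G.~Carere and H.~C. Lie.
Generalised rank-constrained approximations of Hilbert--Schmidt operators on
separable Hilbert spaces and applications. arXiv:2408.05104.

\bibitem{CLcov}
G.~Carere and H.~C. Lie.
Optimal low-rank posterior covariance approximation in linear Gaussian inverse
problems on Hilbert spaces. arXiv:2411.01112.

\bibitem{CL}
G.~Carere and H.~C. Lie.
Optimal low-rank posterior mean and distribution approximation in linear Gaussian
inverse problems on Hilbert spaces. \emph{Inverse Probl. Imaging}, 2026.
arXiv:2503.24209.

\bibitem{Chung2017}
J.~Chung and M.~Chung.
Optimal regularized inverse matrices for inverse problems. arXiv:1603.05867.

\bibitem{Eckart1936}
C.~Eckart and G.~Young.
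The approximation of one matrix by another of lower rank.
\emph{Psychometrika}, 1:211--218, 1936.

\bibitem{Fan1949}
K.~Fan.
On a theorem of Weyl concerning eigenvalues of linear transformations I.
\emph{Proc. Natl. Acad. Sci. USA}, 35:652--655, 1949.

\bibitem{Flath2011}
H.~P. Flath, L.~C. Wilcox, V.~Ak\c{c}elik, J.~Hill, B.~van Bloemen Waanders, and
O.~Ghattas.
Fast algorithms for Bayesian uncertainty quantification in large-scale linear
inverse problems based on low-rank partial Hessian approximations.
\emph{SIAM J. Sci. Comput.}, 33:407--432, 2011.

\bibitem{Friedland2007}
S.~Friedland and A.~Torokhti.
Generalized rank-constrained matrix approximations.
\emph{SIAM J. Matrix Anal. Appl.}, 29:656--659, 2007.

\bibitem{Giraldi2018}
L.~Giraldi, O.~P. Le~Ma\^itre, I.~Hoteit, and O.~M. Knio.
Optimal projection of observations in a Bayesian setting. arXiv:1709.06606.

\bibitem{Hua2001}
Y.~Hua, M.~Nikpour, and P.~Stoica.
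Optimal reduced-rank estimation and filtering.
\emph{IEEE Trans. Signal Process.}, 49:457--469, 2001.

\bibitem{Izenman1975}
A.~J. Izenman.
Reduced-rank regression for the multivariate linear model.
\emph{J. Multivariate Anal.}, 5:248--264, 1975.

\bibitem{Koenig2025}
J.~K\"onig, E.~Qian, and M.~A. Freitag.
Dimension and model reduction approaches for linear Bayesian inverse problems with
rank-deficient prior covariances. arXiv:2506.23892.

\bibitem{Li2026}
H.~Li.
Data-informed posterior approximation for Bayesian linear inverse problems.
arXiv:2605.20770.

\bibitem{Lie2026}
H.~C. Lie, J.~Scheffels, and E.~Ullmann.
Error bounds for approximate posteriors from likelihood-informed reduced-order
models. arXiv:2606.00274.

\bibitem{Minh2021}
H.~Q. Minh.
Regularized divergences between covariance operators and Gaussian measures on
Hilbert spaces. \emph{J. Theor. Probab.}, 34:580--643, 2021.

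\bibitem{Rao1964}
C.~R. Rao.
The use and interpretation of principal component analysis in applied research.
\emph{Sankhy\=a Ser. A}, 26:329--358, 1964.

\bibitem{Sondermann1986}
D.~Sondermann.
Best approximate solutions to matrix equations under rank restrictions.
\emph{Statistische Hefte}, 27:57--66, 1986.

\bibitem{Spantini2015}
A.~Spantini, A.~Solonen, T.~Cui, J.~Martin, L.~Tenorio, and Y.~Marzouk.
Optimal low-rank approximations of Bayesian linear inverse problems.
\emph{SIAM J. Sci. Comput.}, 37:A2451--A2487, 2015.

\bibitem{Stuart2010}
A.~M. Stuart.
Inverse problems: a Bayesian perspective. \emph{Acta Numer.}, 19:451--559, 2010.

\bibitem{Weyl1912}
H.~Weyl.
Das asymptotische Verteilungsgesetz der Eigenwerte linearer partieller
Differentialgleichungen. \emph{Math. Ann.}, 71:441--479, 1912.

\end{thebibliography}

\end{document}
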